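# Clusters from caterpillars: a short proof that triples and quads determine a normal network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linz and Semple proved that a rooted binary normal network on $n$ leaves is determined by the three- and four-leaf caterpillars it displays, and that it can be reconstructed from them in $O(n^{13})$ time. We give a short, self-contained proof. It rests on two conditions on the displayed caterpillars that say exactly which sets of leaves are clusters of the network. The resulting algorithm can be implemented in $O(n^4)$ time, which is linear in the size of its input.

## 1. Introduction

### Definitions

Let $X$ be a set of $n\ge1$ elements. A *network* on $X$ is an acyclic digraph without parallel arcs such that:

- there is a unique vertex of in-degree 0, the *root*, and it has out-degree 2;
- the vertices of out-degree 0, the *leaves*, are the elements of $X$ and have in-degree 1;
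- every other vertex either has in-degree 1 and out-degree 2, or is a *reticulation*, with in-degree 2 and out-degree 1.

For $n=1$ a single vertex is also allowed. Isomorphisms of networks fix $X$ pointwise.

A *shortcut* is an arc $(u,v)$ for which there is another directed path from $u$ to $v$. A network is *normal* if it has no shortcut and every non-leaf vertex has a child that is not a reticulation.

A network *displays* a rooted tree with leaves in $X$ if it contains a subdivision of that tree. For distinct leaves $a,b,c,d$, the *triple* $ab|c$ is the tree $((a,b),c)$, and the *quad* $(a,b,c,d)$ is the tree $(((a,b),c),d)$. Throughout, $\mathcal R$ and $\mathcal Q$ are the sets of triples and quads displayed by the network $N$.

Write $v\le u$ if there is a directed path, possibly trivial, from $u$ to $v$. The *clusters* of $N$ are the sets $C(u)=\{x\in X:x\le u\}$.

### Previous work

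Linz and Semple [7] proved that $\mathcal R$ and $\mathcal Q$ determine a normal network among all normal networks, and that $\mathcal R$ alone does not. Their algorithm takes constant time for $n\le2$, and otherwise takes time
$$O\big(n^4(n|\mathcal R|+n^2|\mathcal R||\mathcal Q|)\big),$$
which is $O(n^{13})$. (We refer to the arXiv version.)

Their proof is an induction on $n$. It recognises a cherry, or a reticulated cherry together with a visibility set, the latter through six conditions and a long case analysis. It then deletes a leaf and uses a second structural analysis to decide where the deleted arcs must be put back. I know of no other proof. Francis and Semple [4] follow the same plan to show that triples alone suffice for a subclass of normal networks.

It is known that a normal network is determined by its clusters; see Willson [8] and Hellmuth, Schaller and Stadler [6]. Willson [9] reconstructs a regular network by finding its clusters, but he starts from the displayed trees on all $n$ leaves. Hellmuth, Lindeberg and Moulton [5] reconstruct normal networks from comparisons of least common ancestors, which are different data from displayed subtrees.

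### What is new

We follow Willson in aiming for the clusters. The new ingredient is the following characterisation of them.

**Theorem 1.** *Let $N$ be a normal network on $X$. A non-empty set $A\subseteq X$ is a cluster of $N$ if and only if both of the following hold.*

**(C1)** *$ab|x\in\mathcal R$ for all distinct $a,b\in A$ and all $x\in X\setminus A$.*

**(C2)** *For all distinct $x,y\in X\setminus A$: if $ax|y\in\mathcal R$ for every $a\in A$, then $(a,b,x,y)\in\mathcal Q$ for all distinct $a,b\in A$.*

Condition (C1) is the familiar description of the clusters of a tree, so (C2) is the only correction that reticulations require. The full theorem of Linz and Semple follows quickly, with a better running time.

**Theorem 2.** *Let $N$ be a normal network on $X$. Up to isomorphism,*

1. *$N$ is the only normal network on $X$ whose sets of displayed triples and quads are $\mathcal R$ and $\mathcal Q$;*
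2. *$N$ can be reconstructed from $X$, $\mathcal R$ and $\mathcal Q$ in $O(n^4)$ time. For $n\ge5$ this is $O(|\mathcal Q|)$.*

The proof uses no cherries, no leaf deletion and no reinsertion. It does not depend on any cited result, since the standard facts we need are proved as they arise.

## 2. Preliminaries

Fix a normal network $N$. For each non-leaf vertex choose a child that is not a reticulation, and call it the *preferred child*. Following preferred children from a vertex $v$ leads to a leaf $\ell(v)$. This is the usual tree-path device (see [2]). Every vertex after $v$ on this path has only one parent, so every path from the root to $\ell(v)$ passes through $v$ and then follows preferred children. This gives the first of two basic facts.

**(F1)** If $u$ and $v$ are incomparable under $\le$, then $\ell(v)\notin C(u)$.

**(F2)** Two children of the same vertex are incomparable, and so are the two parents of a reticulation.

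Fact (F2) holds because a comparable pair would create a shortcut.

A *switching* $S$ is a spanning tree of $N$ obtained by keeping exactly one of the two arcs into each reticulation, together with all other arcs. Let $C_S(v)$ be the set of elements of $X$ reachable from $v$ in $S$. Then
$$\ell(v)\in C_S(v)\subseteq C(v).$$

Say that $S$ *shows* $ab|c$ if some $C_S(w)$ contains $a$ and $b$ but not $c$. Say that $S$ *shows* $(a,b,c,d)$ if it shows both $ab|c$ and $ac|d$. In each case this means that the smallest subtree of $S$ connecting the given leaves is a subdivision of the triple or quad. A subdivision of a rooted tree in $N$ uses at most one arc into each vertex, so it extends to a switching. Hence *a triple or quad is displayed by $N$ if and only if some switching shows it.*

Since $S$ is a tree, any two sets $C_S(w)$ are nested or disjoint. This has three immediate consequences, which we use freely:

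- $S$ shows at most one triple on any three leaves;
- if $S$ shows $za|y$ and $zx|y$ with $a\neq x$, then it shows $ax|y$;
- if $S$ shows $(a,b,x,y)$, then it shows $ab|y$.

**Lemma 3.** *Let $S$ be a switching that contains the arc $(u,v)$, and let $z=\ell(v)$ and $x\in C_S(u)$. If $S$ shows $zb|x$, then $b\in C(v)$.*

*Proof.* Take $w$ with $z,b\in C_S(w)$ and $x\notin C_S(w)$. Then $w$ lies on the path of $S$ from the root to $z$, and this path uses $(u,v)$. Since $x\in C_S(u)$, the vertex $w$ comes after $u$. So $b\le w\le v$. ∎

**Lemma 4.** *Let $r$ be a reticulation with parents $p$ and $q$. Then $\ell(r),\ell(p),\ell(q)$ are distinct. A switching shows $\ell(r)\ell(p)|\ell(q)$ if it contains $(p,r)$, and shows $\ell(r)\ell(q)|\ell(p)$ otherwise. In particular, $\ell(p)\ell(q)|\ell(r)\notin\mathcal R$.*

*Proof.* By (F1) and (F2), $\ell(q)\notin C(p)$ and $\ell(p)\notin C(q)$, while $\ell(r)$ lies in both clusters. So the three leaves are distinct. If a switching $S$ contains $(p,r)$, then $C_S(p)$ contains $\ell(r)$ and $\ell(p)$ but not $\ell(q)$. The other case is symmetric. ∎

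## 3. Proof of Theorem 1

### Necessity

Let $A=C(v)$, and let $S$ be any switching. Form a switching $S'$ from $S$ by re-choosing the arc into each reticulation $r<v$ so that its tail is $\le v$. Then $C_{S'}(v)=A$, which proves (C1).

For (C2), let $z=\ell(v)\in A$, and start with a switching $S$ that shows $zx|y$. The paths of $S$ from the root to $x$, $y$ and $z$ contain no reticulation $r<v$. They are therefore unchanged in $S'$, so some $C_{S'}(w)$ contains $z$ and $x$ but not $y$. This set meets $C_{S'}(v)=A$ and is not contained in it, so it contains $A$. Thus $S'$ shows $(a,b,x,y)$ for all distinct $a,b\in A$.

### Sufficiency

Let $A\ne\emptyset$ satisfy (C1) and (C2). Colour a vertex $v$ *white* if $\ell(v)\in A$, and *black* otherwise. The white leaves are exactly the elements of $A$. The words maximal and minimal below refer to $\le$.

**Step 1. If $v$ is a maximal white vertex, then $A\subseteq C(v)$.**

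Let $z=\ell(v)$, and suppose that some $b\in A$ lies outside $C(v)$. Then $v$ is not the root. Every parent of $v$ is black, so (C1) and Lemma 3 give:

> $(*)$ If $p$ is a parent of $v$ and $a\in A\setminus C(v)$, then some switching shows $za|\ell(p)$, and every such switching omits $(p,v)$.

Since an arc into $v$ can be omitted, $v$ is a reticulation. Let $p$ and $q$ be its parents, and put $x=\ell(p)$ and $y=\ell(q)$. These are distinct leaves outside $A$. We check that $ax|y\in\mathcal R$ for every $a\in A$.

- If $a\in C(v)$, then $C(p)$ contains $a$ and $x$ but not $y$. So $ax|y\in\mathcal R$, because the cluster $C(p)$ satisfies (C1).
- If $a\notin C(v)$, then by $(*)$ some switching shows $za|y$ and omits $(q,v)$. It shows $zx|y$ by Lemma 4, and hence shows $ax|y$.

By (C2), some switching shows $(z,b,x,y)$, and therefore shows both $zb|x$ and $zb|y$. By $(*)$ it omits both arcs into $v$, which is impossible.

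**Step 2. If $v$ is minimal among the white vertices with $A\subseteq C(v)$, then $A=C(v)$.**

Such a vertex $v$ exists by Step 1. Suppose that $A\ne C(v)$, so that $C(v)$ contains a black leaf. Let $s$ be maximal among the black vertices $\le v$. Since $s\neq v$, it has a parent $u\le v$, and $u$ is white.

The preferred child $t$ of $u$ is also white, and $t<v$. By the minimality of $v$ there is a leaf $b\in A\setminus C(t)$. Put $z=\ell(t)=\ell(u)\in A$ and $x=\ell(s)\notin A$. Lemma 3, applied to the arc $(u,t)$, gives:

> $(**)$ Every switching that shows $zb|x$ omits $(u,s)$.

Such a switching exists by (C1), so $s$ is a reticulation. Let $q$ be its other parent, and put $y=\ell(q)$. Lemma 4 gives $zy|x\notin\mathcal R$, so $y\notin A$ by (C1).

Thus $q$ is black, and the maximality of $s$ gives $q\not\le v$. Also $v\not\le q$, since otherwise $u\le q$, contrary to (F2). By (F1), $y\notin C(v)$.

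The cluster $C(v)$ satisfies (C1) and contains $A\cup\{x\}$ but not $y$. Hence $ax|y\in\mathcal R$ for every $a\in A$. By (C2), some switching shows $(z,b,x,y)$, that is, it shows both $zb|x$ and $zx|y$. By Lemma 4, the second triple forces it to contain $(u,s)$. This contradicts $(**)$.

Therefore $A=C(v)$ is a cluster. ∎

## 4. Proof of Theorem 2

The next lemma is known [6, 8], and the representation of a network by the Hasse diagram of its clusters goes back to Baroni, Semple and Steel [1]. For linear bounds on the number of vertices see also [2, 3]. We include a proof for completeness.

**Lemma 5.** *Let $N$ be a normal network on $X$.*

**(a)** *Take the Hasse diagram of the clusters of $N$ under inclusion, with arcs directed towards smaller sets and with $\{x\}$ identified with $x$. Whenever two arcs enter a cluster, redirect both to a new vertex whose only child is that cluster. The result is isomorphic to $N$.*

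**(b)** *Every cluster with at least two elements is the union of two strictly smaller clusters.*

**(c)** *There are fewer than $3n$ clusters.*

*Proof.* Let $U$ be the set of non-reticulations. The child and the parents of a reticulation lie in $U$, and a reticulation has the same cluster as its child. So every cluster is $C(u)$ for some $u\in U$.

If $u\in U$ is not a leaf, then $C(u)$ is the union of the clusters of its two children. Both are proper subsets of $C(u)$, by (F1) and (F2). This proves (b), and shows that $C(v)\subsetneq C(u)$ whenever $v<u$ and $u\in U$.

Now let $u,v\in U$ with $C(u)\subseteq C(v)$. By (F1), $u$ and $v$ are comparable, and we have just excluded $v<u$. So $u\le v$. Hence $u\mapsto C(u)$ is an order isomorphism from $U$ onto the set of clusters.

Let $v\in U$ have parent $p$. If $p\in U$, then $p$ is the only element that covers $v$ in $(U,\le)$. If $p$ is a reticulation, then its two parents are incomparable, so they are exactly the elements that cover $v$. This proves (a).

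Finally, suppose that $N$ has $k$ reticulations and $m$ vertices of out-degree 2. Counting arcs by tails and by heads gives $2m+k=(m+k+n-1)+k$, so $m=n+k-1$. A reticulation $r$ is the last reticulation on every path from the root to $\ell(r)$. So $\ell$ is injective on reticulations, and $k\le n$. Thus $|U|=n+m<3n$. ∎

### Uniqueness

Two normal networks on $X$ with the same triples and quads have the same clusters, by Theorem 1. They are therefore isomorphic, by Lemma 5(a).

### Reconstruction

Store $\mathcal R$ and $\mathcal Q$ as Boolean arrays, which takes $O(n^4)$ time. Then proceed as follows.

1. Start a list with the singletons of $X$.
2. Consider each pair $B,D$ of listed sets once, including sets that are added along the way. Append $B\cup D$ if it satisfies (C1) and (C2) and is not yet listed.
3. Apply the construction of Lemma 5(a) to the final list.

By Theorem 1, only clusters are listed. By Theorem 1, Lemma 5(b) and induction on size, every cluster is listed. So the output is isomorphic to $N$.

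By Lemma 5(c), there are $O(n^2)$ pairs to consider. Checking whether a set is already listed takes $O(n^2)$ time, and building the Hasse diagram takes $O(n^3)$ time. Testing (C1) and (C2) directly takes $O(n^4)$ time per pair, for a total of $O(n^6)$. Since $|\mathcal R|\ge\binom n3$, this is already within the bound of [7], and **the theorem of Linz and Semple is proved**.

### Linear time

To reach $O(n^4)$ we reuse work between tests. For $B,D\subseteq X$ define
$$
\begin{aligned}
F(B,D)&=\{x: ab|x\in\mathcal R\text{ for all }a\in B,\ b\in D\text{ with }a\ne b\},\\
G(B,D)&=\{(x,y): (a,b,x,y)\in\mathcal Q\text{ for all }a\in B,\ b\in D\text{ with }a\ne b\},\\
H(B)&=\{(x,y): ax|y\in\mathcal R\text{ for all }a\in B\}.
\end{aligned}
$$
Here an expression with a repeated leaf belongs to neither $\mathcal R$ nor $\mathcal Q$. Note that $F$ and $G$ are symmetric in $B$ and $D$. Conditions (C1) and (C2) become
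$$X\setminus A\subseteq F(A,A)\qquad\text{and}\qquad H(A)\cap(X\setminus A)^2\subseteq G(A,A).$$

We keep these sets, as tables of $O(n^2)$ bits, for all listed $B$ and $D$. The tables for singletons are read from the input in $O(n^4)$ total time. For $A=B\cup D$ we have
$$H(A)=H(B)\cap H(D),\qquad G(A,A)=G(B,B)\cap G(B,D)\cap G(D,D),$$
and likewise for $F$. So each of the $O(n^2)$ tests takes $O(n^2)$ time.

When $A$ is appended, we also compute $G(A,E)=G(B,E)\cap G(D,E)$, and likewise $F(A,E)$, for every previously listed $E$. This takes $O(n^3)$ time and happens $O(n)$ times. The total time is therefore $O(n^4)$.

Finally, let $n\ge5$. On any five leaves, a switching induces a binary tree. One child of its root has at least three leaves below it, and any three of these together with a leaf below the other child induce a quad. Each four-element set lies in $n-4$ five-element sets, so
$$|\mathcal Q|\ge\frac1{n-4}\binom n5=\frac15\binom n4 .$$
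Hence the running time is $O(|\mathcal Q|)$. This completes the proof of Theorem 2. ∎
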